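\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Periodic Tori and First Integrals of Standard Maps\\ with Trigonometric Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

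\begin{document}

\maketitle

\begin{abstract}
We prove that a generalized standard map of $\T^d\times\R^d$ whose potential is a nonconstant trigonometric polynomial, or a nonconstant quotient of two such polynomials, has no $d$-dimensional family of periodic points. There is no restriction on the dimension, the period, or the size of the potential. The proof uses a lemma of Ax on the exponential function to show that a periodic orbit can be deformed through periodic orbits only by translating it rigidly.

By following periodic orbits that accumulate on KAM tori, we then solve Poincar\'e's problem on first integrals for these maps at every \emph{fixed} small nonzero value of the coupling: the only real-analytic or real-meromorphic integrals are functions of the conserved momenta.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $d\ge 1$, write $\T^d=\R^d/\Z^d$, and let $M$ be a symmetric positive definite $d\times d$ matrix. A smooth \emph{potential} $V:\T^d\to\R$ defines the \emph{generalized standard map}
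\begin{equation}\label{eq:map}
\begin{aligned}
F_V:\T^d\times\R^d&\to\T^d\times\R^d,\\
(x,y)&\mapsto\bigl(x+M^{-1}(y+\nabla V(x)),\ y+\nabla V(x)\bigr).
\end{aligned}
\end{equation}
We call $V$ \emph{trigonometric rational} if it is a quotient of two real trigonometric polynomials and the denominator has no zero on $\T^d$. Examples include Chirikov's potential $a\cos 2\pi x$ and the potential
\begin{equation}\label{eq:froeschle}
a\cos 2\pi x^1+b\cos 2\pi x^2+c\cos 2\pi(x^1+x^2)
\end{equation}
of the Froeschl\'e map \cite{Froeschle}.

When $V$ is constant, every torus $\{y=Mp/q\}$ with $p\in\Z^d$ and $q\ge1$ consists of periodic points. Our first result says that no such torus, and no open piece of one, exists for any other trigonometric rational potential.

\begin{theorem}\label{thm:tori}
Let $V$ be a nonconstant trigonometric rational potential. Then the set of periodic points of $F_V$ contains no subset homeomorphic to a $d$-dimensional ball. In particular, $F_V$ has no $d$-dimensional torus of periodic points. Moreover, $F_V$ is not the time-one map of a continuous flow.
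\end{theorem}

We turn to first integrals. Put
\begin{equation*}
\ft_V=\{t\in\R^d:\ \pair{t}{\nabla V}\equiv0\}.
\end{equation*}
This is the orthogonal complement of the frequencies occurring in the Fourier series of $V$. The momenta $\pair{t}{y}$ with $t\in\ft_V$ are conserved by $F_V$. For small potentials there is no other analytic conservation law.

\begin{theorem}\label{thm:integrals}
Let $V$ be trigonometric rational and let $\mathcal B\subset\R^d$ be an open ball. There is $\epsilon_0>0$ such that, for every $\epsilon$ with $0<|\epsilon|<\epsilon_0$, each real-analytic or real-meromorphic first integral of $F_{\epsilon V}$ on $\T^d\times\mathcal B$ is a function of the momenta $\pair{t}{y}$, $t\in\ft_V$. If the frequencies of $V$ span $\R^d$, every such integral is constant.
\end{theorem}

No dependence of the integral on $\epsilon$ is assumed, and no small nonzero $\epsilon$ is excluded. For instance, the Froeschl\'e map has no nonconstant analytic integral when $\epsilon\neq0$ is small and at least two coefficients in \eqref{eq:froeschle} are nonzero.

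Both theorems are deduced from the next one, which involves no smallness assumption. The terminology is fixed in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $V$ be trigonometric rational.
\begin{enumerate}
\item For every $q\ge1$, the momentum $y$ is locally constant on $\Fix(F_V^q)$. It takes finitely many values on the $(p,q)$-periodic points, for each $p\in\Z^d$. Along any continuous path in $\Fix(F_V^q)$, the lifted orbits $(x_j(s),y_j(s))_{j\in\Z}$ satisfy
\begin{equation}\label{eq:rigid}
x_j(s)=x_j(0)+\tau(s),\qquad y_j(s)=y_j(0),\qquad \nabla V(x_j(s))=\nabla V(x_j(0)),
\end{equation}
where $\tau(s)\in\R^d$ does not depend on $j$.

\item Let $G$ be a first integral of $F_V$ on an open set $\Omega$, and let $\Gamma\subset\Omega$ be a nonresonant graph. At every point of $\Gamma$ where $G$ is defined,
\begin{equation}\label{eq:dG}
\partial_xG=0\qquad\text{and}\qquad\partial_yG\in\ft_V.
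\end{equation}
\end{enumerate}
\end{theorem}

Part (1) implies that a periodic point is isolated in $\Fix(F_V^q)$ unless the Hessians $\nabla^2V(x_j)$ along its orbit share a null vector. This applies to degenerate periodic points as well as to nondegenerate ones. Part (2) requires only two derivatives of $G$. When $\ft_V=0$, it says that even a smooth integral is critical along every KAM graph.

Section~\ref{sec:background} discusses earlier work. In Section~\ref{sec:outline} we derive Theorems~\ref{thm:tori} and~\ref{thm:integrals} from Theorem~\ref{thm:main} and describe the proof of the latter. The central step is Proposition~\ref{prop:arc} in Section~\ref{sec:arcs}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:families} and~\ref{sec:graphs}, using an algebraic lemma whose proof occupies Section~\ref{sec:ax}. The Appendix shows that the hypotheses cannot simply be dropped.

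\section{Motivation and background}\label{sec:background}

\paragraph{Resonant tori.}
Poincar\'e \cite{Poincare} observed that a torus of periodic orbits of an integrable system typically breaks under perturbation. His criterion tests the Fourier coefficients of the perturbation that are resonant with the torus. A trigonometric polynomial has no such coefficients at most resonances, so the criterion has to be pushed to an order that grows with the period. Even then it concerns a range of $\epsilon$ that depends on the torus.

The closest earlier result is due to Arnaud, Massetti and Sorrentino \cite{AMS}. They treat a class of twist maps containing \eqref{eq:map}, with a nonconstant entire potential $V$. For each rotation vector they prove that $F_{\epsilon V}$ has a Lipschitz Lagrangian periodic graph for at most finitely many $\epsilon$. Over all rotation vectors, this leaves a countable set of possible exceptions, and it does not decide whether any $\epsilon\neq0$ is exceptional. Theorem~\ref{thm:tori} shows that there are none when $V$ is a trigonometric polynomial. It also applies to tori that are not Lagrangian graphs. Bialy and MacKay \cite{BialyMacKay} showed earlier that a generalized standard map without conjugate points has a constant potential, which is a hypothesis on the whole phase space.

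Some restriction on $V$ is necessary, since Suris \cite{Suris} found nonconstant real-analytic potentials whose standard maps are integrable. Higher-dimensional integrable maps of standard type are studied in \cite{McLachlan}.

\paragraph{Poincar\'e's theorem at a fixed parameter.}
Poincar\'e's nonintegrability theorem excludes first integrals that depend analytically on $\epsilon$; see Kozlov's book \cite{Kozlov}. Kozlov and Treshchev \cite{KT} extended the method to flows with trigonometric polynomial potentials. Recent criteria of Poincar\'e type \cite{MY,GM} also assume analytic dependence on the parameter. Results of this kind do not say whether the system with one given value of $\epsilon$ has an integral.

For a fixed parameter, the usual approach is to find a homoclinic tangle. For $d=1$ and entire potentials, Ushiki's theorem \cite{Ushiki} rules out saddle connections, and this gives positive entropy for the standard map; see \cite{Oliveira}. The argument uses the fact that the complexified separatrices are Riemann surfaces. Asymptotic formulas for the exponentially small splitting are also known for $d=1$ \cite{Gelfreich,BGM}. Theorem~\ref{thm:integrals} holds in every dimension and needs no splitting estimate.

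\paragraph{Periodic points and normal forms.}
A first integral generates curves of periodic points through the periodic points at which it is regular. This idea goes back to Poincar\'e, and Cima, Gasull and Ma\~nosa \cite{CGM} turned it into a nonintegrability criterion for planar maps. For polynomial automorphisms of the plane, such curves can be excluded algebraically \cite{Moser,FM}. The periodic point equations of \eqref{eq:map} are transcendental, because they contain both the positions and their exponentials.

Theorem~\ref{thm:tori} has the following consequence for a nonconstant trigonometric rational potential of any size. If $F_V$ is topologically conjugate on an invariant open set to $(\theta,I)\mapsto(\theta+\omega(I),I)$ with $\theta\in\T^d$, then $\omega$ takes no value in $\Q^d$. Hence no convergent change of coordinates puts $F_V$ in Birkhoff normal form at a nonresonant elliptic fixed point with nondegenerate twist. Theorems~\ref{thm:tori} and~\ref{thm:integrals} also apply to the leapfrog discretization of $M\ddot x=-\nabla V(x)$ with step $h$, which is the map $F_{-h^2V}$.

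\paragraph{Functional transcendence.}
Our tool comes from Ax's proof \cite{Ax} of the function field version of Schanuel's conjecture; see also Rosenlicht \cite{Rosenlicht}. Ax's theorem was recently used to prove that Gaussian mixtures have finitely many critical points. See Am\'endola and Rodriguez \cite{AR} and Okuno \cite{Okuno}, who credits Wang with introducing the method in the case of equal covariances. As in those works, we study an analytic arc of critical points. Such arcs do exist in our problem, so the task is to describe them. We do this by pairing the tangent vector of the arc with a derivation supplied by Ax's lemma.

Two problems are not settled by our results.

\begin{question}
Let $d\ge2$. Can a nonconstant entire potential have a Lagrangian torus of periodic points?
\end{question}

\begin{question}
Does Theorem~\ref{thm:integrals} hold on $\T^d\times\R^d$ for all $\epsilon\ne0$?
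\end{question}

For the second question it would be enough to know that the periodic points do not lie in a proper real-analytic subset. We prove this only when nonresonant graphs fill a set of positive measure.

\section{An outline of the proof}\label{sec:outline}

We begin with the two deductions from Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Suppose that a $d$-dimensional ball is embedded in the set of periodic points. By Baire's theorem, a smaller open ball $\Delta$ lies in a single closed set $\Fix(F_V^q)$. By \eqref{eq:rigid}, both $y$ and $\nabla V(x)$ are constant on $\Delta$. The projection to $x$ is therefore injective on $\Delta$, and its image is open by invariance of domain. So $\nabla V$ is constant on an open set, and hence everywhere by analyticity. It has mean zero, so $V$ is constant. This is a contradiction.

Now suppose that $F_V=\varphi^1$ for a continuous flow $\varphi^s$. If $z$ is $(p,q)$-periodic, then $s\mapsto\varphi^s(z)$ is a path in $\Fix(F_V^q)$ joining $z$ to $F_V(z)$. By \eqref{eq:rigid}, all momenta $y_j$ on the orbit are equal. Thus $\nabla V(x_j)=0$ and $x_j=x_0+jp/q$ for all $j$. Choose $q=n^d$ and $p=(1,n,\dots,n^{d-1})$. Writing $j$ in base $n$, one sees that the points $jp/q$ meet every cube of the grid of mesh $1/n$ in $\T^d$. Periodic orbits of every type $(p,q)$ exist, so the critical points of $V$ are dense. Again $V$ is constant.
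\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrals}]
Let $\epsilon_0$ be given by the KAM theorem quoted in Section~\ref{sec:notation}, and let $0<|\epsilon|<\epsilon_0$. Then $\ft_{\epsilon V}=\ft_V$. Let $G=G_1/G_2$ be a real-meromorphic first integral on $\Omega=\T^d\times\mathcal B$, and fix a constant vector $v\in\R^d\times\ft_V^\perp$.

By \eqref{eq:dG}, the real-analytic function $G_2\,\partial_vG_1-G_1\,\partial_vG_2$ vanishes at every point of every nonresonant graph in $\Omega$ at which $G_2\ne0$. These points contain a set of positive measure. Since $\Omega$ is connected, the function vanishes identically. Hence
\begin{equation*}
G_1(z+sv)\,G_2(z)=G_1(z)\,G_2(z+sv)
\end{equation*}
for small $s$ when $G_2(z)\neq0$. By analyticity and the convexity of $\mathcal B$, this holds whenever $z+sv\in\Omega$. So $G$ depends only on the orthogonal projection of $y$ to $\ft_V$.
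\end{proof}

The proof of Theorem~\ref{thm:main} has four steps.

\medskip
\noindent\textbf{Step 1. The periodic point equation.}
An orbit of period $q$ is a solution $w\in\R^{qd}$ of $Bw+b+\nabla W(w)=0$. The matrix $B$ is a discrete Laplacian. It is positive semidefinite, and its kernel consists of the rigid translations. The function $W$ is rational in the exponentials $\eu^{2\pi\iu w_a}$. If the momentum is not locally constant, there is an analytic arc $w(s)$ of solutions along which it varies.

\medskip
\noindent\textbf{Step 2. Differentiating the equation in two ways.}
An abstract derivation of the field of functions of $s$ respects algebraic relations, but it need not respect the relation between $w_a$ and its exponential. Ax's lemma provides a derivation that moves $w$ at a rate $\xi$ and the phases of the exponentials at a rate $\eta$, with $\xi-\eta=w'$. Applying this derivation and $d/ds$ to the equation gives
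\begin{equation*}
B\xi+H\eta=0,\qquad (B+H)w'=0,
\end{equation*}
where $H$ is the Hessian of $W$.

\medskip
\noindent\textbf{Step 3. Positivity.}
Since $B$ and $H$ are symmetric, these two identities imply $\pair{Bw'}{w'}=0$. The arc is therefore a family of rigid translations.

\medskip
\noindent\textbf{Step 4. Passing to invariant graphs.}
The Hamiltonian flow of a first integral moves each periodic orbit through periodic orbits. It can only translate the orbit, in a direction annihilated by $\nabla^2V$ at every point of the orbit. Minimizing periodic orbits accumulate on the whole of a nonresonant graph. In the limit the direction is annihilated by $\nabla^2V$ everywhere, so it belongs to $\ft_V$.

\section{Notation and basic definitions}\label{sec:notation}

We write $\pair{\cdot}{\cdot}$ for the standard bilinear form $\sum_a\xi_a\eta_a$, over any field. A prime denotes $d/ds$.

\paragraph{Orbits and action.}
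The formula \eqref{eq:map} also defines a lift $\widetilde F_V$ to $\R^d\times\R^d$. Along an orbit $(x_j,y_j)_{j\in\Z}$ of the lift,
\begin{equation}\label{eq:orbit}
y_j=M(x_j-x_{j-1}),\qquad y_{j+1}-y_j=\nabla V(x_j).
\end{equation}
The orbit is \emph{$(p,q)$-periodic} if $x_{j+q}=x_j+p$ for all $j$. We do not require $q$ to be the least period. Put
\begin{equation*}
S(x,\bar x)=\tfrac12\pair{M(\bar x-x)}{\bar x-x}+V(x).
\end{equation*}
By \eqref{eq:orbit}, the $(p,q)$-periodic orbits are the critical points of the \emph{action}
\begin{equation}\label{eq:action}
\mathcal A(x_0,\dots,x_{q-1})=\sum_{j=0}^{q-1}S(x_j,x_{j+1}),\qquad x_q=x_0+p.
\end{equation}
The action is coercive modulo simultaneous integer translations. It therefore has a minimum, and $(p,q)$-periodic orbits always exist.

\paragraph{Graphs and first integrals.}
A \emph{nonresonant graph} is a set
\begin{equation*}
\Gamma=\{(x,c+\nabla u(x)):x\in\T^d\},\qquad c\in\R^d,\quad u\in C^2(\T^d),
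\end{equation*}
such that $F_V(\Gamma)=\Gamma$ and every orbit in $\Gamma$ is dense in $\Gamma$.

A \emph{first integral} on an open set $\Omega$ is a $C^2$ function $G$, defined on an open dense subset $\Omega'\subset\Omega$, such that $G\circ F_V=G$ on $\Omega'\cap F_V^{-1}(\Omega')$. It is \emph{real-meromorphic} if $G=G_1/G_2$ and $\Omega'=\{G_2\ne0\}$, with $G_1,G_2$ real-analytic on $\Omega$. Real-analytic integrals are the case $G_2=1$.

\paragraph{Derivations.}
Let $K$ be the field of germs of meromorphic functions of $s$ at $0\in\C$. Let $\Der K$ be the $K$-vector space of all $\C$-linear maps $D:K\to K$ satisfying the Leibniz rule. No continuity is required. If $D\in\Der K$, then the commutator $[d/ds,D]$ also lies in $\Der K$.

\paragraph{Two quoted theorems.}
Besides textbook facts, we use the following results.

\emph{Curve selection} \cite{Lojasiewicz}. If $z_0$ lies in the closure of a semianalytic set $E\subset\R^n$, there is a real-analytic arc $z:(-\delta,\delta)\to\R^n$ with $z(0)=z_0$ and $z(s)\in E$ for $0<s<\delta$.

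\emph{The KAM theorem} (see \cite{Poschel}, and \cite{Shang} for maps). Let $V$ be real-analytic and $\mathcal B$ an open ball. There is $\epsilon_0>0$ such that, for $|\epsilon|<\epsilon_0$, a subset of $\T^d\times\mathcal B$ of positive Lebesgue measure is a union of analytic Lagrangian graphs invariant under $F_{\epsilon V}$, on each of which the map is conjugate to a minimal translation. These graphs are nonresonant in the above sense.

\section{Arcs of critical points}\label{sec:arcs}

The next lemma is a consequence of an independence statement inside Ax's proof \cite{Ax}. We prove it in Section~\ref{sec:ax}.

\begin{lemma}\label{lem:ax}
Let $w_1,\dots,w_N$ be germs of holomorphic functions at $s=0$, and put $Y_a=\eu^{2\pi\iu w_a}$. There is $D\in\Der K$ such that
\begin{equation*}
Dw_a-\frac{DY_a}{2\pi\iu\,Y_a}=w_a'\qquad(a=1,\dots,N).
\end{equation*}
\end{lemma}

\begin{proposition}\label{prop:arc}
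Let $B$ be a real symmetric $N\times N$ matrix, let $b\in\R^N$, and let $W$ be a trigonometric rational function on $\T^N$. If a real-analytic arc $w(s)$ in $\R^N$ satisfies
\begin{equation}\label{eq:crit}
Bw(s)+b+\nabla W(w(s))=0
\end{equation}
for $s$ near $0$, then $\pair{Bw'}{w'}=0$ near $0$.
\end{proposition}

\begin{proof}
Regard the components of $w$ as elements of $K$. Take $D$ from Lemma~\ref{lem:ax}, and define $\xi,\eta\in K^N$ by
\begin{equation*}
\xi_a=Dw_a,\qquad \eta_a=\frac{DY_a}{2\pi\iu\,Y_a}.
\end{equation*}
Thus $\xi-\eta=w'$.

We claim that every trigonometric rational function $R$ satisfies
\begin{equation}\label{eq:chain}
D\bigl(R(w)\bigr)=\pair{\nabla R(w)}{\eta}.
\end{equation}
For the exponential $R(w)=\eu^{2\pi\iu\pair{k}{w}}=\prod_aY_a^{k_a}$ with $k\in\Z^N$, the Leibniz rule shows that both sides equal $2\pi\iu\pair{k}{\eta}R(w)$. The formula extends to trigonometric polynomials by linearity. It extends to quotients by the quotient rule, since the denominator does not vanish at $w(0)$.

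The partial derivatives of $W$ are trigonometric rational. Let $H=\nabla^2W(w)$, a symmetric matrix with entries in $K$. Applying $D$ to \eqref{eq:crit} and using \eqref{eq:chain}, we obtain
\begin{equation*}
B\xi+H\eta=0.
\end{equation*}
Applying $d/ds$ to \eqref{eq:crit} gives $Hw'=-Bw'$. Consequently,
\begin{equation*}
0=\pair{w'}{B\xi+H\eta}
=\pair{Bw'}{\xi}+\pair{Hw'}{\eta}
=\pair{Bw'}{\xi-\eta}
=\pair{Bw'}{w'}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The hypothesis on $W$ enters only through \eqref{eq:chain}. An abstract derivation does not obey this formula for a general analytic periodic function.
\end{remark}

\section{Families of periodic orbits}\label{sec:families}

We prove part (1) of Theorem~\ref{thm:main}. Fix $q\ge 1$. The lift of $\Fix(F_V^q)$ is the disjoint union of the real-analytic sets
\begin{equation*}
P_p=\{(x,y):\widetilde F_V^{\,q}(x,y)=(x+p,y)\},\qquad p\in\Z^d,
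\end{equation*}
and $p$ is locally constant on this union.

\paragraph{The momentum is locally constant.}
Suppose that $y$ is not locally constant on $P_p$ at a point $z_*=(x_*,y_*)$. Then $z_*$ lies in the closure of the semianalytic set
\begin{equation*}
E=\{(x,y)\in P_p:|y-y_*|^2>0\}.
\end{equation*}
Curve selection gives an analytic arc $z(s)$ with $z(0)=z_*$ and $z(s)\in E$ for small $s>0$. By analyticity, $z(s)\in P_p$ for all small $s$. Let $(x_j(s),y_j(s))_{j\in\Z}$ be its orbit, and put $w=(x_0,\dots,x_{q-1})\in\R^{qd}$.

Up to an additive constant, the action \eqref{eq:action} has the form
\begin{equation*}
\mathcal A(w)=\tfrac12\pair{Bw}{w}+\pair{b}{w}+W(w),\qquad W(w)=\sum_{j=0}^{q-1}V(x_j),
\end{equation*}
where the symmetric matrix $B$ is determined by
\begin{equation*}
\pair{Bv}{v}=\sum_{j=0}^{q-1}\pair{M(v_{j+1}-v_j)}{v_{j+1}-v_j},\qquad v_q=v_0.
\end{equation*}
The function $W$ is trigonometric rational on $\T^{qd}$, and $w(s)$ is a critical point of $\mathcal A$ for every small $s$. Proposition~\ref{prop:arc} yields
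\begin{equation*}
\sum_{j=0}^{q-1}\pair{M(x_{j+1}'-x_j')}{x_{j+1}'-x_j'}=0.
\end{equation*}
The arc is real and $M$ is positive definite, so the $q$-periodic sequence $x_j'(s)$ is independent of $j$. By \eqref{eq:orbit}, $y_0'=M(x_0'-x_{-1}')=0$. This contradicts $z(s)\in E$ for $s>0$.

\paragraph{Finiteness and rigidity.}
On $P_p$, the relations \eqref{eq:orbit} give
\begin{equation*}
\sum_{j=1}^qy_j=Mp,\qquad |y_{j+1}-y_j|\le\max|\nabla V|.
\end{equation*}
Hence $P_p$ projects to a compact subset of $\T^d\times\R^d$. The locally constant function $y$ takes finitely many values on it.

The map $F_V$ preserves $\Fix(F_V^q)$, so each $y_j=y\circ F_V^j$ is locally constant there as well. Along a continuous path all the $y_j$ are therefore constant. By \eqref{eq:orbit}, so are $x_j-x_{j-1}$ and $\nabla V(x_j)$. This is \eqref{eq:rigid}.\qed

\section{Periodic orbits near invariant graphs: the end of the proof of Theorem~\ref{thm:main}}\label{sec:graphs}

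We first record what part (1) says about a first integral at a periodic point.

\begin{lemma}\label{lem:periodic}
Let $V$ be trigonometric rational, and let $G$ be a first integral on $\Omega$, defined on $\Omega'$. Let $z\in\Omega'$ be a periodic point whose orbit $(x_j,y_j)$ lies in $\Omega$. Then
\begin{equation*}
\partial_xG(z)=0\qquad\text{and}\qquad\nabla^2V(x_j)\,\partial_yG(z)=0\quad\text{for all }j.
\end{equation*}
\end{lemma}

\begin{proof}
Let $q$ be a period of $z$. Choose a neighbourhood $U$ of $z$ such that $F_V^j(U)\subset\Omega$ for $0\le j\le q$ and $U\cup F_V^q(U)\subset\Omega'$. The points of $U$ whose first $q$ iterates lie in $\Omega'$ form a dense subset of $U$, on which $G\circ F_V^q=G$. By continuity this identity holds on all of $U$.

Since $F_V^q$ is symplectic, it preserves the $C^1$ vector field $(\partial_yG,-\partial_xG)$ near $z$. Let $z(s)$ be the integral curve through $z$. Then $F_V^q(z(s))$ is also an integral curve through $z$, so $z(s)\in\Fix(F_V^q)$ for small $s$.

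Apply \eqref{eq:rigid} to this path. The constancy of $y_0(s)$ gives $\partial_xG(z)=0$. Also $\tau'(0)=\partial_yG(z)$, and differentiating $\nabla V(x_j+\tau(s))=\nabla V(x_j)$ at $s=0$ gives the second assertion.
\end{proof}

The next lemma is of a standard type. The minimizing property of invariant Lagrangian graphs goes back to Herman \cite{Herman89} and to MacKay, Meiss and Stark \cite{MMS}. The approximation by minimizing periodic orbits is in the spirit of Bernstein and Katok \cite{BK}.

\begin{lemma}\label{lem:approx}
Every nonresonant graph $\Gamma$ is the Hausdorff limit of a sequence of periodic orbits.
\end{lemma}

\begin{proof}
Write $\gamma=c+\nabla u$, and let
\begin{equation*}
g(x)=x+M^{-1}(\gamma(x)+\nabla V(x))
\end{equation*}
be the map of $\R^d$ induced by $\widetilde F_V$ on the lifted graph. It is a $C^1$ diffeomorphism commuting with integer translations. Invariance of $\Gamma$ means that
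\begin{equation}\label{eq:inv}
\gamma(g(x))=\gamma(x)+\nabla V(x)=M(g(x)-x).
\end{equation}
Define
\begin{equation*}
\Lambda(x,\bar x)=S(x,\bar x)-\pair{c}{\bar x-x}-u(\bar x)+u(x).
\end{equation*}
By \eqref{eq:inv},
\begin{equation*}
\partial_x\Lambda=M(g(x)-\bar x),\qquad \partial_{\bar x}\Lambda=M(\bar x-x)-\gamma(\bar x).
\end{equation*}
Both derivatives vanish when $\bar x=g(x)$. Thus $\Lambda(x,g(x))$ is a constant, which we subtract from $\Lambda$.

For fixed $\bar x$, the function $x\mapsto\Lambda(x,\bar x)$ tends to $+\infty$ at infinity, and its only critical point is $g^{-1}(\bar x)$. Therefore $\Lambda\ge0$, with equality exactly when $\bar x=g(x)$. Moreover, $\Lambda$ is invariant under simultaneous integer translations and tends to $+\infty$ as $|\bar x-x|\to\infty$. By compactness, along any sequence of pairs $(x,\bar x)$,
\begin{equation}\label{eq:coercive}
\Lambda(x,\bar x)\to0\quad\Longleftrightarrow\quad \bar x-g(x)\to0.
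\end{equation}

Fix $a\in\R^d$. The dynamics on $\Gamma$ is minimal, so there are $q_n\ge1$ and $p_n\in\Z^d$ with $g^{q_n}(a)-a-p_n\to0$. On configurations of type $(p_n,q_n)$, the sum $\sum_{j=0}^{q_n-1}\Lambda(x_j,x_{j+1})$ differs from the action by a constant. At the configuration $(a,g(a),\dots,g^{q_n-1}(a))$ this sum equals
\begin{equation*}
\delta_n=\Lambda\bigl(g^{q_n-1}(a),a+p_n\bigr),
\end{equation*}
and $\delta_n\to0$ by \eqref{eq:coercive}.

Let $O_n=(x_j^n,y_j^n)_j$ be a $(p_n,q_n)$-periodic orbit of least action. Every term of the sum is nonnegative, so $\Lambda(x_j^n,x_{j+1}^n)\le\delta_n$ for all $j$. By \eqref{eq:orbit}, \eqref{eq:inv} and \eqref{eq:coercive},
\begin{equation*}
\max_j\bigl|y_j^n-\gamma(x_j^n)\bigr|=\max_j\bigl|M\bigl(x_{j+1}^n-g(x_j^n)\bigr)\bigr|\to0.
\end{equation*}
Every subsequential Hausdorff limit of $O_n$ is thus a nonempty compact invariant subset of $\Gamma$. By minimality it equals $\Gamma$.
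\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (2)]
Let $z\in\Gamma\cap\Omega'$ and put $t=\partial_yG(z)$. Take the orbits $O_n$ from Lemma~\ref{lem:approx} and points $z_n\in O_n$ with $z_n\to z$. For large $n$ we have $O_n\subset\Omega$ and $z_n\in\Omega'$. Lemma~\ref{lem:periodic} gives $\partial_xG(z_n)=0$, and hence $\partial_xG(z)=0$.

Let $x\in\T^d$ be arbitrary. Since $\Gamma$ projects onto $\T^d$, there are points $(x^n,y^n)\in O_n$ with $x^n\to x$. By Lemma~\ref{lem:periodic}, $\nabla^2V(x^n)\,\partial_yG(z_n)=0$. In the limit, $\nabla^2V(x)\,t=0$. The function $\pair{t}{\nabla V}$ is therefore constant on $\T^d$. Its mean is zero, so $t\in\ft_V$.
\end{proof}

\section{Proof of Lemma~\ref{lem:ax}}\label{sec:ax}

The argument of this section is due to Ax \cite{Ax}; see also \cite{Rosenlicht}. We write it in terms of derivations.

For a holomorphic germ $z$ and $D\in\Der K$, put
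\begin{equation*}
\omega_z(D)=Dz-\frac{D(\eu^{2\pi\iu z})}{2\pi\iu\,\eu^{2\pi\iu z}}.
\end{equation*}
This expression is $K$-linear in $D$. It is additive in $z$, hence $\Q$-linear in $z$, and it vanishes when $z$ is constant.

Choose $z_1,\dots,z_r$ among the $w_a$ so that their derivatives form a basis of the $\Q$-span of all the $w_a'$. Each $w_a$ is then a rational linear combination of the $z_i$, plus a constant. It suffices to find $D$ with $\omega_{z_i}(D)=z_i'$ for all $i$. If $r=0$, take $D=0$. Otherwise we show that the $K$-linear map
\begin{equation*}
\Der K\to K^r,\qquad D\mapsto\bigl(\omega_{z_1}(D),\dots,\omega_{z_r}(D)\bigr),
\end{equation*}
is onto. If it is not, there is a nonzero $(f_1,\dots,f_r)\in K^r$ such that
\begin{equation}\label{eq:relation}
\sum_if_i\,\omega_{z_i}(D)=0\qquad\text{for all }D\in\Der K.
\end{equation}
Choose such a relation with the fewest nonzero coefficients, and normalize one of them to be $1$.

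\paragraph{The coefficients are constant.}
Write $\partial=d/ds$. For $z$ holomorphic and $Y=\eu^{2\pi\iu z}$,
\begin{equation*}
\partial(Dz)-[\partial,D]z=D(z'),\qquad
\partial\Bigl(\frac{DY}{Y}\Bigr)-\frac{[\partial,D]Y}{Y}=D\Bigl(\frac{Y'}{Y}\Bigr)=2\pi\iu\,D(z').
\end{equation*}
Hence $\partial(\omega_z(D))=\omega_z([\partial,D])$. Differentiate \eqref{eq:relation}, and subtract the same relation evaluated at $[\partial,D]$. This gives $\sum_if_i'\,\omega_{z_i}(D)=0$ for all $D$. The new relation has fewer nonzero coefficients, so it is trivial. Thus every $f_i$ lies in $\C$.

\paragraph{A residue computation.}
Let $\gamma_1,\dots,\gamma_m$ be a basis of the free abelian group generated by the $f_i$. These numbers are linearly independent over $\Q$. Write $f_i=\sum_ln_{il}\gamma_l$ with $n_{il}\in\Z$, and set
\begin{equation*}
u_l=\exp\Bigl(2\pi\iu\sum_in_{il}z_i\Bigr),\qquad v=2\pi\iu\sum_if_iz_i.
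\end{equation*}
Then \eqref{eq:relation} becomes
\begin{equation}\label{eq:log}
\sum_l\gamma_l\frac{Du_l}{u_l}=Dv\qquad\text{for all }D\in\Der K.
\end{equation}
The integers $n_{i1}$ are not all zero, and the $z_i'$ are independent over $\Q$. So $t=u_1$ is nonconstant, and therefore transcendental over $\C$.

Extend $t$ to a transcendence basis $\{t\}\cup T$ of $K$ over $\C$, and put $k=\C(T)$. In characteristic zero, derivations extend uniquely to algebraic extensions. Hence there is $D\in\Der K$ with $D|_k=0$ and $Dt=1$, and it preserves the finite extension $k(t,u_2,\dots,u_m,v)$ of $k(t)$.

Embed this extension, over $k(t)$, in the algebraically closed field of Puiseux series in $t$ with coefficients in $\bar k$. By uniqueness of extensions, $D$ agrees there with termwise differentiation in $t$. The coefficient of $t^{-1}$ in $Du_l/u_l$ is the rational number $\ord u_l$, and in $Dv$ it is zero. Equation \eqref{eq:log} now gives
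\begin{equation*}
\sum_l\gamma_l\ord u_l=0,\qquad\text{where }\ord u_1=1.
\end{equation*}
This contradicts the independence of the $\gamma_l$ over $\Q$, and the lemma follows.\qed

\appendix

\section{Examples}\label{sec:examples}

\paragraph{Analyticity of the potential is not enough.}
Let $d=1$ and $M=1$. Take a lift $g$ of an analytic circle diffeomorphism that satisfies $g^q(x)=x+p$ and is not a rotation. Following Herman \cite{Herman83}, set
\begin{equation*}
\frac{dV}{dx}=g(x)+g^{-1}(x)-2x.
\end{equation*}
The substitution $x\mapsto g(x)$ in the integral of $g^{-1}(x)-x$ shows that the right side has mean zero, so $V$ is periodic. The graph $y=x-g^{-1}(x)$ is invariant, with induced dynamics $g$, and consists of $(p,q)$-periodic points. The potential is nonconstant, since otherwise this graph would be $\{y=p/q\}$ and $g$ would be a rotation. Thus Theorem~\ref{thm:tori} fails for general real-analytic potentials.

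\paragraph{The matrix must be definite.}
Let $d=2$, $M=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $V=\cos2\pi x^1$. The torus
\begin{equation*}
y^1=\pi\sin2\pi x^1,\qquad y^2=\tfrac12
\end{equation*}
is invariant. On it the map is $(x^1,x^2)\mapsto(x^1+\frac12,\ x^2-\pi\sin2\pi x^1)$, which has period two.

\paragraph{Rigid families do occur.}
The frequencies of $V=(\cos2\pi x^1+\cos2\pi x^2)^2$ span $\R^2$, but $\nabla V$ vanishes on the lines $x^1\pm x^2=\frac12$. Together with $y=0$, these lines give curves of fixed points. So the translation $\tau(s)$ in \eqref{eq:rigid} can be nonzero even when $\ft_V=0$.

\end{document}
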